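\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\C{{\cal C}}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\L{{\cal L}}
\def\SS{{\cal S}}
\def\X{{\cal X}}
\def\B{{\cal B}}
\def\bfv{{\bf v}}
\def\bfn{{\bf n}}
\def\bfc{{\bf c}}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\ov{\overline}
\def\dv{\operatorname{div}}
\def\la{\langle}
\def\ra{\rangle}
\def\pf{\noindent{\bf Proof.} }
\def\step#1{\medskip\noindent{\bf #1.} }
\def\done{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Growing into a Prescribed Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the free boundary problem of Bressan and Lewicka, in which a tissue grows in response to a morphogen released by signaling cells. The only datum at our disposal is the initial density of these cells. For growth rates that saturate at high concentration, we prove that this datum can encode an arbitrary history of shapes. Given any smooth isotopy of the initial domain, there is a smooth positive density whose solution exists for all times, follows the isotopy up to similarities with arbitrarily small $\C^k$ error, and converges to a limit shape. This holds in every dimension $d\geq2$, for simply connected domains if $d=2$. In particular, the limit shapes that can be grown from a ball are dense among all smooth domains diffeomorphic to a ball.
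\end{abstract}

\section{Introduction}

Our purpose is to find out which shapes can be produced by the model of tissue growth introduced by Bressan and Lewicka \cite{BL}. In this model a population of signaling cells, with density $w$, releases a morphogen whose concentration $u$ solves $\Delta u-u+w=0$. The tissue carries these cells along, and its velocity $\bfv$ minimizes an elastic energy under the constraint
$$\dv\bfv~=~g(u).$$
The model was proposed as a mechanism for steering a tissue toward a desired form. Local existence and uniqueness were proved in \cite{BL}, while the question of what the mechanism can achieve was left open.

There is little room for control. The system is autonomous, so nothing can be adjusted once the initial density $w_0$ is chosen. This density is nonnegative, and it acts only through a smoothing operator. Moreover, a scalar growth rate prescribes only the trace of the strain.

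Nevertheless, we show that the mechanism is universal when the response $g$ saturates, as it does for the Michaelis--Menten and Hill laws. Let $\{D_s\}_{s\in[0,1]}$ be any smooth isotopy of the initial domain $\Omega_0\subset\R^d$, which we take simply connected if $d=2$. Theorem~\ref{main} yields a smooth $w_0>0$ with the following properties.
\begin{itemize}
\item The solution exists for all $t\geq0$, and the tissue $\Omega(t)$ has smooth boundary.
\item Up to translations, rotations and dilations, $\Omega(t)$ runs through all the shapes $D_s$ in the given order, with an error as small as we like in any $\C^k$ norm.
\item As $t\to\infty$ the shape converges, to a limit as close as we like to $D_1$.
\end{itemize}
Since every solution is itself an isotopy, no further histories of shapes can occur.

The idea is to use the signaling cells as clocks. A very dense population keeps $g$ saturated until growth has diluted it, and this takes a time of about $\log w_0$. Meanwhile the tissue becomes much larger than the diffusion length, so that different clocks decouple. A fine mixture of clocks then reproduces a time dependent growth rate. One still has to prove that such growth rates can steer the boundary. For $d\geq3$ the linearized problem is not always controllable. We overcome this by using the fact that M\"obius motions are always admissible, while the elastic problem is not M\"obius invariant.

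Several related problems have been studied. Hsieh, Arguill\`ere, Charon and Younes \cite{HACY} proved global existence for a variant of the model with a regularized velocity, and pointed to the problem of finding an initial growth potential that yields a target shape; see also \cite{CY}. Local well-posedness for stress-driven growth is proved in \cite{ABD}. The programming of shapes by diffusible signals is explored computationally in \cite{GNB}, and pointwise controllability of internal variables is studied in \cite{DZ}. The link between isotropic planar growth and conformal maps is well known \cite{AASB}. The closest controllability theorem known to us is due to Glass and Horsin \cite{GH}, who move a material surface inside a Stokes fluid by a time dependent boundary control. In our problem the surface is free, and there is no external control at all. Among classical tools, we use the Lagrangian approach of Ebin and Marsden \cite{EM}, the enlargement of a control system by conjugations and commutators \cite{J}, and the log-Lipschitz estimates of Yudovich \cite{Y}.

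The paper is arranged as follows. Section~\ref{s2} recalls the model, and Section~\ref{s3} collects the elliptic estimates. In Section~\ref{s4} we show that admissible velocities and their commutators generate every normal velocity of the boundary. In Section~\ref{s5} we deduce that any isotopy can be followed using a time dependent growth rate of one sign, supported in the interior. Section~\ref{s6} replaces this control by a distribution of clocks. Section~\ref{s7} shows, uniformly for all times, that the full system behaves like these clocks when the density is large. The main theorem is stated and proved in Section~\ref{s8}, and two examples are given in Section~\ref{s9}.

\section{The basic model}\label{s2}

Let $\Omega(t)\subset\R^d$ be the region occupied by the tissue, and let $\bfn$ be its outer unit normal. The equations of \cite{BL} are
\begin{align}
&\Delta u-u+w=0\quad\hbox{in }\Omega(t),\qquad \la\nabla u,\bfn\ra=0\quad\hbox{on }\partial\Omega(t),\tag{M}\\
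&\bfv\ \hbox{ minimizes }\ \tfrac12\int_{\Omega(t)}|\operatorname{sym}\nabla\bfv|^2\,dx\quad\hbox{subject to}\quad\dv\bfv=g(u),\tag{E}\\
&w_t+\dv(w\bfv)=0\quad\hbox{in }\Omega(t),\qquad w(0,\cdot)=w_0,\tag{H}\\
&\Omega(t)\ \hbox{ is the image of $\Omega_0$ under the flow of }\bfv.\tag{G}
\end{align}
As in \cite{BL}, a solution has boundaries and velocities of class $\C^{2,\alpha}$, the velocity is Lipschitz in $(t,x)$, and $w$ is H\"older continuous, all locally in time. Solutions are determined only up to rigid motions.

Write $e(\bfv)=\operatorname{sym}\nabla\bfv$. A field on a domain $D$ minimizes the energy in (E), among fields with the same divergence, if and only if for some function $p$
\begin{equation}\label{S}
\dv\big(e(\bfv)-pI\big)=0\quad\hbox{in }D,\qquad\big(e(\bfv)-pI\big)\bfn=0\quad\hbox{on }\partial D.
\end{equation}
We call $\SS(D)$ the space of smooth solutions of (\ref{S}). Every smooth function is the divergence of an element of $\SS(D)$, which is unique up to a rigid field.

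Only the values of $g$ on $[0,\infty)$ matter. Throughout the paper we assume:

\medskip
\noindent{\bf (A)} {\it The function $g$ is smooth on $[0,\infty)$ and positive on $(0,\infty)$. For some integer $m\geq1$ one has $g(u)=u^mg_1(u)$, with $g_1$ smooth and $g_1(0)>0$. For some $\beta>0$,}
\begin{equation}\label{sat}
\Big|\Big(u\frac{d}{du}\Big)^i\big(g(u)-1\big)\Big|\leq C_i\,u^{-\beta}\qquad\hbox{for all }u\geq1,\ i\geq0.
\end{equation}
The saturation level is set to $1$ by rescaling time. All the Hill functions $g(u)=u^m/(c+u^m)$, $c>0$, satisfy (A).

An {\it isotopy} of $\Omega_0$ is a family $D_s=\Phi_s(\Omega_0)$, $s\in[0,1]$, where the $\Phi_s:\ov\Omega_0\to\R^d$ are embeddings, smooth in $(s,x)$, and $\Phi_0=id$. For a small function $h$ on $\partial D_s$, we denote by $D_s^h$ the domain bounded by $\{y+h(y)\bfn(y);\ y\in\partial D_s\}$. A {\it similarity} is a composition of a translation, a rotation and a dilation.

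\begin{definition}\label{follow}
Let $k\geq2$ and let $\eta>0$ be small. A family of domains $\Omega(t)$, $t\in I$, {\it follows the isotopy within $(k,\eta)$} if there are a continuous nondecreasing surjection $s:I\to[0,1]$ and a continuous family of similarities $S_t$ such that
$$S_t\,\Omega(t)=D_{s(t)}^{h_t},\qquad\sup_{t\in I}\|h_t\|_{\C^k(\partial D_{s(t)})}<\eta.$$
\end{definition}

Suppose that $I\subset[-\infty,\infty]$ is compact and that $\Omega(t)=\vp_t(\Omega_0)$, for a continuous path of $\C^k$ embeddings. Then this property persists, with the same $s(t)$ and $S_t$, under perturbations of $\vp_t$ that are uniformly small in $\C^k(\partial\Omega_0)$. We shall use this openness repeatedly.

\subsection{Notation}
The initial domain $\Omega\doteq\Omega_0$ is bounded, connected and smooth, with boundary $\Sigma$. {\it If $d=2$ it is assumed to be simply connected.} Smooth means $\C^\infty$ up to the boundary. We fix $\alpha=1/4$ and write $\C^\mu$ for $\C^{0,\mu}$. By $\E^k$ we denote the open subset of $\C^{k,\alpha}(\ov\Omega,\R^d)$ consisting of orientation preserving embeddings, and $\E^\infty=\bigcap_k\E^k$. The trace-free part of $e(\bfv)$ is $e^\circ(\bfv)$, and $A:B=\operatorname{trace}(A^TB)$. A function is {\it flat} at a boundary if it vanishes there to infinite order.

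\section{Regularity estimates}\label{s3}

Given $\vp\in\E^1$ and $a\in\C^\alpha(\ov\Omega)$, let $\bfv$ be the solution of (\ref{S}) on $D=\vp(\Omega)$ such that
\begin{equation}\label{norm}
\dv\bfv=a\circ\vp^{-1},\qquad\int_D\bfv\,dx=0,\qquad\operatorname{skew}\int_D\nabla\bfv\,dx=0.
\end{equation}
We set $X_a(\vp)\doteq\bfv\circ\vp$. A tissue with Lagrangian growth rate $a(t,\xi)$ thus evolves by
\begin{equation}\label{ode}
\partial_t\vp=X_{a(t)}(\vp).
\end{equation}
Along this flow $\partial_t\log\det\nabla\vp=a$. For every diffeomorphism $\zeta$ of $\ov\Omega$ preserving orientation, one has $X_{a\circ\zeta}(\vp\circ\zeta)=X_a(\vp)\circ\zeta$.

\begin{lemma}\label{stokes}
{\rm (i)} For $k\geq1$, the operator $a\mapsto X_a(\vp)$ is bounded from $\C^{k-1,\alpha}$ to $\C^{k,\alpha}$, and depends analytically on $\vp\in\E^k$. The same holds for the solution operator of the problem where one also prescribes the two integrals in (\ref{norm}) and a boundary traction of class $\C^{k-1,\alpha}$, orthogonal to rigid fields.

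{\rm (ii)} Let $I\subset[-\infty,\infty]$ be a compact interval, and let $a\in L^1(I,\C^k)$ for all $k$. A solution of (\ref{ode}) in $\E^1$ on $I$ that starts in $\E^\infty$ is a continuous path in every $\E^k$.
\end{lemma}

\pf After the change of variable $\vp$, we have a linear system on $\Omega$ whose coefficients depend analytically on $\vp$. To allow arbitrary tractions we add a rigid field as an unknown body force; it vanishes when the traction is orthogonal to rigid fields. By Korn's inequality the system is uniquely solvable. It is elliptic and satisfies the complementing condition \cite{BL}. Hence the Schauder estimates hold: see \cite{ADN} for $k\geq2$, and \cite{GM} for $k=1$, where the system is taken in divergence form. We thus have an analytic family of isomorphisms between fixed Banach spaces, and its inverse is analytic.

Differentiate the system once tangentially, apply the estimate of order $k$, and recover the normal derivatives from the equations. For $\vp$ in a compact subset of $\E^k$, this gives
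$$\|X_a(\vp)\|_{\C^{k+1,\alpha}}\leq C\big(1+\|\vp\|_{\C^{k+1,\alpha}}\big)\|a\|_{\C^{k,\alpha}}.$$
Now (ii) follows from Gronwall's lemma, by induction on $k$. \done

Next, for $0<\ve\leq1$, define $R_\ve(\vp)\rho\doteq u\circ\vp$, where $u$ solves the Neumann problem for $u-\ve^2\Delta u=\rho\circ\vp^{-1}$ on $\vp(\Omega)$. By the maximum principle, $\min\rho\leq R_\ve(\vp)\rho\leq\max\rho$.

\begin{lemma}\label{res}
Let $\alpha\leq\nu\leq\mu<1$. In a neighborhood of any compact subset of $\E^1$, the map $\vp\mapsto R_\ve(\vp)$ is analytic with values in the bounded operators on $\C^\mu$. Its derivatives of every order are bounded uniformly in $\ve$. Moreover,
\begin{equation}\label{Rest}
\|R_\ve(\vp)\rho-\rho\|_{\C^\nu}\leq C\ve^{\mu-\nu}\|\rho\|_{\C^\mu}.
\end{equation}
\end{lemma}

\pf Let $\|\cdot\|_{\ve,i}$ be the $\C^{i,\alpha}$ norm in the stretched variable $\xi/\ve$. Let $\rho_\ve$ be a mollification at scale $\ve$ of an extension of $\rho$, so that
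$$\|\rho-\rho_\ve\|_{\ve,0}+\|\ve\nabla\rho_\ve\|_{\ve,0}\leq C\ve^\mu\|\rho\|_{\C^\mu}.$$
Set $J=\det\nabla\vp$ and $A=J(\nabla\vp^T\nabla\vp)^{-1}$. For all test functions $\phi$, the difference $U=R_\ve(\vp)\rho-\rho_\ve$ satisfies
$$\int_\Omega\ve^2\la A\nabla U,\nabla\phi\ra+JU\phi~=~\int_\Omega J(\rho-\rho_\ve)\phi-\ve^2\la A\nabla\rho_\ve,\nabla\phi\ra.$$
In the stretched variable this is a conormal problem, whose coefficients and boundary are uniformly regular. An energy estimate with the weights $e^{-c|x-x_0|}$, $c$ small, bounds the $L^2$ norm of $U$ on each unit ball by the supremum of the data. The local Schauder estimate for conormal problems \cite{Lb} then gives $\|U\|_{\ve,1}\leq C\ve^\mu\|\rho\|_{\C^\mu}$. Since $\|U\|_{\C^\nu}\leq C\ve^{-\nu}\|U\|_{\ve,1}$, we obtain (\ref{Rest}).

Multiplication by a function in $\C^\alpha$ is bounded for the norm $\|\cdot\|_{\ve,0}$, uniformly in $\ve$. A Neumann series in the perturbation of $(A,J)$ therefore converges on a ball independent of $\ve$. This proves the remaining claims. \done

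\section{Admissible velocities of the boundary}\label{s4}

In this section $D=\vp(\Omega)$, for some $\vp\in\E^\infty$. For $b\in\R^d$ consider the field
$$\bfc_b(x)=\frac{2\la b,x\ra x-|x|^2b}{2d},\qquad\hbox{which satisfies}\qquad e^\circ(\bfc_b)=0,\quad\dv\bfc_b=\la b,x\ra.$$
It belongs to $\SS(D)$ for every $D$. Its time-one flow $M_b$ is a M\"obius map. We fix $b_0>0$ so small that, for $|b|\leq b_0$, these maps are defined on a ball containing all the domains under consideration.

Let $\F_0$ be the space of vector fields on $\E^k$ of the form $Y(\vp)=X_a(\vp)+r\circ\vp$, with $a$ smooth and $r$ a rigid field. Let $\F$ be the set of their conjugates
$$Y^M(\vp)\doteq\big((\nabla M)\circ\vp\big)^{-1}\,Y(M\circ\vp),\qquad Y\in\F_0,\quad M=M_b,\quad|b|\leq b_0.$$
We write $[Y_1,Y_2]=DY_2\,Y_1-DY_1\,Y_2$, and define
$$\L(D)\doteq\operatorname{span}\Big\{Y_1(\vp)\circ\vp^{-1},\ [Y_1,Y_2](\vp)\circ\vp^{-1}\,;\quad Y_1,Y_2\in\F\Big\}.$$
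By invariance under reparametrization, these fields depend only on $D$ and on their {\it Eulerian data}: the maps $M$, the fields $r$ and the functions $a\circ\vp^{-1}$.

For a fixed $M$, the fields $Y^M(\vp)\circ\vp^{-1}$ form the space $\SS_M(D)$ of pull-backs of elements of $\SS(M(D))$. Set $\omega=\det\nabla M$. Under a conformal map, $e^\circ(\bfv)$ is conjugated by a rotation and the divergence becomes $\omega^{-1}\dv(\omega\bfv)$. Hence $\bfv\in\SS_M(D)$ if and only if, for some function $\pi$,
\begin{equation}\label{SM}
\int_D\omega\,e^\circ(\bfv):e(Z)-\pi\dv(\omega Z)~dx=0\qquad\hbox{for all smooth fields }Z.
\end{equation}
Equivalently, $\dv(\omega e^\circ(\bfv))=\omega\nabla\pi$ in $D$ and $e^\circ(\bfv)\bfn=\pi\bfn$ on $\partial D$. The principal part of this system does not depend on $M$. The next lemma provides a parametrix for it.

\begin{lemma}\label{param}
Let $\nu$ be a smooth extension of $\bfn$ to $\ov D$. For a smooth solution of $\Delta\chi=\chi$ in $D$, set
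$$\bfv_\chi\doteq2\la\nu,\nabla\chi\ra\nu-\nabla\chi.$$
For each $M$ there is a linear map $U_M$ such that
\begin{equation}\label{UM}
\bfv_\chi+U_M\chi\in\SS_M(D),\qquad\|U_M\chi\|_{H^l(D)}\leq C_l\|\chi\|_{H^l(D)}\quad\hbox{for all }l\geq2.
\end{equation}
If $h=\partial_\bfn\chi$, the normal trace of $\bfv_\chi+U_{id}\chi$ is $h+Kh$, where $K$ is a classical pseudodifferential operator of order $-1$ on $\partial D$.
\end{lemma}

\pf Let $H=\nabla^2\chi$ and $p=\la H\nu,\nu\ra$. Modulo first derivatives of $\chi$,
$$e(\bfv_\chi)=\nu\otimes H\nu+H\nu\otimes\nu-H.$$
Hence $(e(\bfv_\chi)-pI)\bfn$ contains only first derivatives of $\chi$. The third order terms in $\dv e(\bfv_\chi)$ are
$$\la\nu,\nabla\Delta\chi\ra\nu+\nabla^3\chi(\nu,\nu,\cdot)-\nabla\Delta\chi.$$
The middle term cancels with $\nabla p$, and the other two are of first order because $\Delta\chi=\chi$. Take $\pi=p-\frac1d\dv\bfv_\chi$. Then $\bfv_\chi$ solves the system (\ref{SM}) up to an interior residual of order two in $\chi$ and a boundary residual of order one.

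Let $\bfv_\chi+U_M\chi$ be the element of $\SS_M(D)$ for which $\dv(\omega U_M\chi)=0$ and $U_M\chi$ is orthogonal in $L^2$ to the pull-backs of rigid fields. The $H^l$ estimates for the Stokes system \cite{ADN} give (\ref{UM}).

On the boundary, $\la\bfv_\chi,\bfn\ra=h$. The operator $Kh=\la U_{id}\chi,\bfn\ra$ is a composition of solution operators of elliptic boundary value problems, differential operators and traces. It is therefore a classical pseudodifferential operator \cite{BdM}. By (\ref{UM}) it maps $H^{1/2}(\partial D)$ into $H^{3/2}(\partial D)$, so its order is at most $-1$. \done

Thus the normal traces of $\SS(D)$ have finite codimension. Example~2 in Section~\ref{s9} shows that the codimension can be positive. The missing directions are always recovered by commutators.

\begin{lemma}\label{span}
Every smooth function on $\partial D$ is the normal trace of a field in $\L(D)$.
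\end{lemma}

\pf {\bf 1.} By Lemma~\ref{param}, the normal traces include all smooth functions orthogonal to $\ker(I+K^*)$, which is a finite dimensional space of smooth functions. It thus suffices to consider a smooth $\lambda$ such that
\begin{equation}\label{ann}
\int_{\partial D}\lambda\,\la\bfv,\bfn\ra=0\qquad\hbox{for all }\bfv\in\L(D),
\end{equation}
and to prove that $\lambda=0$. We may take $D$ as the reference domain, so that $\vp=id$.

Fix $M=M_b$. By (\ref{ann}), the traction $\lambda\bfn$ is orthogonal to the pull-backs of rigid fields. Solving a Stokes problem on $M(D)$, we find smooth $V_M,Q$ with $\dv(\omega V_M)=0$ and
$$\int_D\omega\,e^\circ(V_M):e(Z)-Q\dv(\omega Z)=\int_{\partial D}\lambda\la Z,\bfn\ra\qquad\hbox{for all }Z.$$
Take $Z=\bfv\in\SS_M(D)$. The right hand side vanishes by (\ref{ann}). The first term on the left vanishes by (\ref{SM}), tested with $V_M$. Since $\dv(\omega\bfv)$ is arbitrary, $Q=0$. The symmetric, trace-free tensor $E_M\doteq\omega\,e^\circ(V_M)$ therefore satisfies
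\begin{equation}\label{EM}
\dv E_M=0\quad\hbox{in }D,\qquad E_M\bfn=\lambda\bfn\quad\hbox{on }\partial D.
\end{equation}
By Lemma~\ref{stokes}, the normalized field $V_M$ depends smoothly on $b$. For $b=0$ we write $V$ and $E$. Note that $\dv V=0$, $E=e(V)$ and $\Delta V=0$.

\step2 Let $d=2$. Then $q=E_{11}-iE_{12}$ is holomorphic, and the boundary condition in (\ref{EM}) says that $q\,(n_1+in_2)^2$ is real. Let $F$ be a conformal map from the unit disc onto $D$. The holomorphic function $z^2q(F(z))F'(z)^2$ is real on the unit circle and vanishes at the origin, hence it is zero. Thus $E=0$ and $\lambda=0$. From now on we assume $d\geq3$.

\step3 We compute the pairing of $\lambda$ with a commutator. Let $Y^M(id)=\bfv$, and let $Z$ be a smooth field. Set $D^t=(id+tZ)(D)$ and
$$\bfv^t=Y^M(id+tZ)\circ(id+tZ)^{-1}\in\SS_M(D^t).$$
Extend $V_M$ smoothly outside $D$ and use it as a test field in (\ref{SM}) on $D^t$. Since $\dv(\omega V_M)$ vanishes on $\ov D$, we get $\int_{D^t}E_M:\nabla\bfv^t=O(t^2)$. Differentiate at $t=0$, where $\partial_t\bfv^t=DY^M\,Z-(\nabla\bfv)Z$. By (\ref{EM}), this gives
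$$\int_{\partial D}\lambda\la DY^M\,Z,\bfn\ra=\int_{\partial D}\lambda\la(\nabla\bfv)Z,\bfn\ra-\la Z,\bfn\ra\,E_M:\nabla\bfv.$$
Write $Z=Z^{tan}+\la Z,\bfn\ra\bfn$ and $E_M=E_M^{tan}+\lambda\,\bfn\otimes\bfn$. The normal derivatives of $\bfv$ then cancel.

Let $\bfv_1\in\SS_M(D)$ and $\bfv_2\in\SS(D)$ be the values at $id$ of $Y_1^M$ and $Y_2$, where $Y_1,Y_2\in\F_0$. Applying (\ref{ann}) to $[Y_1^M,Y_2]$ we obtain
\begin{equation}\label{Bform}
\begin{split}
0=B(\bfv_1,\bfv_2)\doteq\int_{\partial D}&\lambda\big\la(\nabla\bfv_2)\bfv_1^{tan}-(\nabla\bfv_1)\bfv_2^{tan},\bfn\big\ra\\
&-\la\bfv_1,\bfn\ra E^{tan}:\nabla\bfv_2+\la\bfv_2,\bfn\ra E_M^{tan}:\nabla\bfv_1.
\end{split}
\end{equation}
Each term contains exactly one derivative, and it is tangential. Hence $B$ is a bounded bilinear form on $H^{1/2}(\partial D)$.

\step4 We claim that
\begin{equation}\label{EE}
E_M=E\qquad\hbox{on }\partial D.
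\end{equation}
Let $\theta,\phi$ be smooth functions on $\partial D$, with $\nabla\phi\neq0$ on the support of $\theta$. Let $\chi_N$ solve $\Delta\chi=\chi$ with boundary values $N^{-3/2}\theta\cos(N\phi)$. As $N\to\infty$, we have $\chi_N\rightharpoonup0$ in $H^2(D)$. By (\ref{UM}) and compactness of the trace, $U_M\chi_N$ and $U_{id}\chi_N$ tend to zero strongly in $H^{1/2}(\partial D)$, while $\bfv_{\chi_N}$ remains bounded there. Use (\ref{Bform}) with $\bfv_1=\bfv_{\chi_N}+U_M\chi_N$ and $\bfv_2=\bfv_{\chi_N}+U_{id}\chi_N$. We find
$$B(\bfv_{\chi_N},\bfv_{\chi_N})=\int_{\partial D}(\partial_\bfn\chi_N)\,(E_M-E):\nabla\bfv_{\chi_N}~\longrightarrow~0.$$
On the boundary, $\bfv_\chi=(\partial_\bfn\chi)\bfn-\nabla^{tan}\chi$ and $(E_M-E)\bfn=0$. The Dirichlet-to-Neumann map has principal symbol $|\xi|$. Therefore, in $L^2(\partial D)$,
\begin{align*}
\partial_\bfn\chi_N&=N^{-1/2}|\nabla\phi|\,\theta\cos(N\phi)+O(N^{-3/2}),\\
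(E_M-E):\nabla\bfv_{\chi_N}&=N^{1/2}\big\la(E_M-E)\nabla\phi,\nabla\phi\big\ra\,\theta\cos(N\phi)+O(N^{-1/2}).
\end{align*}
In the limit, $\int_{\partial D}\theta^2|\nabla\phi|\,\la(E_M-E)\nabla\phi,\nabla\phi\ra=0$. Since $\theta$ and $\phi$ are arbitrary, (\ref{EE}) follows.

\step5 Fix $b\in\R^d$. For $M=M_{tb}$ we have $\omega=1+t\la b,x\ra+O(t^2)$. Let $V'$ and $G$ be the derivatives of $V_M$ and $E_M$ at $t=0$. By (\ref{EM}) and (\ref{EE}),
$$G=\la b,x\ra E+e^\circ(V'),\qquad\dv V'=-\la b,V\ra,\qquad\dv G=0,\qquad G|_{\partial D}=0.$$
Since $\Delta E=0$, we have $\Delta G=e^\circ(Z)$ with $Z\doteq2\partial_bV+\Delta V'$. As $G$ is symmetric and trace-free,
$$\int_D|\nabla G|^2=-\int_DG:\nabla Z=\int_D\la\dv G,Z\ra=0.$$
Thus $G\equiv0$, and $e^\circ(Z)=0$. On the other hand, the equation $\dv G=0$ reads
$$Eb+\tfrac12\Delta V'+\big(\tfrac12-\tfrac1d\big)\nabla\dv V'=0.$$
Using $2Eb=\partial_bV+\nabla\la b,V\ra$, we get $Z=\partial_bV-\frac2d\nabla\la b,V\ra$. This field is divergence-free, so $e(Z)=0$. Since $b$ is arbitrary,
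\begin{equation}\label{cyc}
\partial_l\partial_iV_j+\partial_l\partial_jV_i=\frac4d\,\partial_i\partial_jV_l\qquad\hbox{for all }i,j,l.
\end{equation}
Let $T$ be the sum of the three derivatives appearing in (\ref{cyc}). Adding the cyclic permutations of (\ref{cyc}) gives $2T=\frac4dT$. Hence $T=0$, because $d\neq2$. Then (\ref{cyc}) becomes $(1+\frac4d)\partial_i\partial_jV_l=0$, and $E$ is a constant matrix.

Every unit vector is normal to $\partial D$ at some point, so by (\ref{EM}) it is an eigenvector of $E$. Since $E$ is trace-free, $E=0$ and $\lambda=0$. \done

\section{Control by a time dependent growth rate}\label{s5}

From now on we fix an isotopy $D_s=\Phi_s(\Omega)$, an integer $k\geq2$ and a small $\eta>0$. A {\it growth flow} is a continuous, piecewise smooth path $s\mapsto\vp_s\in\E^\infty$ whose Eulerian velocity lies in $\SS(\vp_s(\Omega))$ at all times. The flows of fields in $\F_0$ are growth flows, and so are the paths $s\mapsto M_{sb}\circ\vp$. This class is invariant under piecewise linear changes of time, including reversal, and under composition with smooth families of similarities.

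\begin{lemma}\label{track}
There is a growth flow on $[0,1]$, starting at $id$, that follows the isotopy within $(k,\eta)$, with $s(t)=t$.
\end{lemma}

\pf {\bf 1.} Choose $b_0$ so small that $M_b(D_s)=D_s^h$ with $\|h\|_{\C^k}<\eta/2$, for all $s$ and all $|b|\leq b_0$. Let $\gamma_s$ be the normal velocity of $\partial D_s$, and let $K_s$ be the operator of Lemma~\ref{param} on $D_s$, with $\nu$ depending smoothly on $s$.

Fix $s_0$. By Lemma~\ref{span}, there are finitely many generators $Z_i(s_0)$ of $\L(D_{s_0})$ whose normal traces span a complement of the range of $I+K_{s_0}$. Extending their Eulerian data smoothly to $\R^d$, we obtain fields $Z_i(s)\in\L(D_s)$. After pulling back by $\Phi_s$, the operator
$$(h,c)\mapsto(I+K_s)h+\sum_ic_i\la Z_i(s),\bfn\ra$$
depends smoothly on $s$. For $s$ near $s_0$ it maps onto $H^{1/2}(\partial D_s)$, with a right inverse that is smooth in $s$. Let $(h_s,c(s))$ be the resulting preimage of $\gamma_s$. Since $K_s$ gains one derivative, $h_s$ is smooth in all variables.

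Covering $[0,1]$ by finitely many intervals, we obtain fields $\bfv_s\in\L(D_s)$, piecewise smooth in $s$, with normal trace $\gamma_s$. Their flow $\vp_s$ maps $\Omega$ onto $D_s$. Composing the Eulerian data with $\vp_s$, we see that
$$\partial_s\vp_s=Y_s(\vp_s),\qquad\vp_0=id.$$
Here $Y_s$ is a finite sum of fields in $\F$ and of commutators of such fields, depending piecewise smoothly on $s$.

\step2 Divide $[0,1]$ into steps of length $\delta_i\leq\delta$, including the jumps of $Y_s$ among the nodes. On each step we freeze $s$ and compose the following maps: $e^{\delta_iY}$ for each summand $Y\in\F$, and
$$e^{-\sqrt{\delta_i}\,Y_2}\,e^{-\sqrt{\delta_i}\,Y_1}\,e^{\sqrt{\delta_i}\,Y_2}\,e^{\sqrt{\delta_i}\,Y_1}$$
for each summand $[Y_1,Y_2]$. By Lemma~\ref{stokes}, all these vector fields are smooth on $\E^k$. The composition therefore equals $\vp\mapsto\vp+\delta_iY_s(\vp)+O(\delta_i^{3/2})$, uniformly near the compact set $\{\vp_s\}$, and its intermediate points lie within $O(\sqrt\delta)$ of $\vp$. As for Euler's scheme, the resulting paths converge to $\vp_s$ uniformly in $\E^k$ as $\delta\to0$.

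Finally, $e^{tY^M}(\vp)=M^{-1}\circ e^{tY}(M\circ\vp)$. This map is realized by three consecutive growth flows: from $\vp$ to $M\circ\vp$ along $M_{\sigma b}\circ\vp$, then along the flow of $Y$, and then back along a M\"obius path. We rescale time so that all the motions in one step fit into that step. The outcome is a growth flow of the form $M_{b(s)}\circ\tilde\vp_s$, where $|b(s)|\leq b_0$ and $\tilde\vp_s$ is uniformly close to $\vp_s$ in $\E^k$. By the choice of $b_0$, the lemma follows for $\delta$ small. \done

The clocks of the next section can only switch growth off, and we shall use them only away from the boundary. We thus need a control with a sign and with compact support.

\begin{lemma}\label{sign}
There exists $a\in\C^\infty_c((0,1)\times\Omega)$, with $a\leq0$, such that the solution of (\ref{ode}) starting at $id$ exists on $[0,1]$ and follows the isotopy within $(k,\eta)$.
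\end{lemma}

\pf {\bf 1.} Compose the flow of Lemma~\ref{track} with a suitable family of similarities. We obtain a growth flow $\vp_s$ whose velocity $\bfv$ has vanishing integrals in (\ref{norm}) and satisfies $F\doteq-\dv\bfv\geq1$.

Let $D=\vp_s(\Omega)$, and let $\psi$ be a smooth function with $\psi=0$ and $\nabla\psi=0$ on $\partial D$. Then $\nabla\psi\in\SS(D)$, with $p=\Delta\psi$, because $\nabla^2\psi=(\Delta\psi)\,\bfn\otimes\bfn$ on $\partial D$. Replacing $\bfv$ by $\bfv+\nabla\psi$ changes neither the motion of the boundary nor the two integrals in (\ref{norm}). It replaces $F$ by $F-\Delta\psi$. We shall construct $\psi$, piecewise smooth in $s$, such that
\begin{equation}\label{gauge}
F-\Delta\psi\ \hbox{ is nonnegative in $D$ and flat at }\partial D.
\end{equation}

\step2 Let $y$ be the distance from $\partial D$. Solving recursively for the Taylor coefficients in $y$ and using Borel's lemma, we find $\psi_0=\frac12Fy^2+O(y^3)$ such that $F-\Delta\psi_0$ is flat.

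Next, choose a smooth function $\varpi(y)$, flat at $0$, such that $\varpi''$ is nondecreasing and $\varpi''(y)\geq2|F-\Delta\psi_0|$ near $\partial D$, for all $s$. To construct $\varpi''$, take the supremum of $2|F-\Delta\psi_0|$ over all $s$ and all points at distance at most $ry$ from $\partial D$, and average it over $r\in[1,2]$ with a smooth weight. Since $0\leq\varpi'\leq y\varpi''$, we have $\Delta\varpi\geq\frac12\varpi''$ for small $y$. After replacing $\psi_0$ by $\psi_0-\varpi$, the flat function $F-\Delta\psi_0$ is nonnegative near $\partial D$.

\step3 Let $\kappa$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. We require that $\kappa$ be concave on $[0,\frac12]$, with $\kappa(\frac12)<1$. Fix $L$ so large that $\kappa''\leq L^2(1-\kappa)$ everywhere. For small $\delta>0$ set $\psi=\kappa\big(L^{-1}\log(y/\delta)\big)\,\psi_0$. Then
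$$F-\Delta\psi=\kappa\,(F-\Delta\psi_0)+(1-\kappa)F-\frac{\kappa'}{L}\Big(\frac{3F}2+O(y)\Big)-\frac{\kappa''}{L^2}\Big(\frac F2+O(y)\Big).$$
For $\delta$ small, the first and third terms are nonnegative, and so is the sum of the other two. This proves (\ref{gauge}).

The flow of $\bfv+\nabla\psi$ agrees with $\vp_s$ on $\Sigma$. It solves (\ref{ode}) with a piecewise smooth rate $\tilde a\leq0$ that is flat at $\Sigma$. By flatness, $\tilde a$ is a limit in $L^1([0,1],\C^k(\ov\Omega))$ of nonpositive functions in $\C^\infty_c((0,1)\times\Omega)$. We conclude by continuous dependence for (\ref{ode}) in $\E^k$. \done

\section{Encoding the control in the initial data}\label{s6}

If diffusion is neglected, then $u=w$, and the density along each particle path solves $w'=-g(w)w$. By (A), this equation has a positive decreasing solution $W:\R\to(0,\infty)$ with $e^tW(t)\to1$ as $t\to-\infty$. Set $\Gamma\doteq g\circ W$. From (A) one obtains, for all $i\geq1$,
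\begin{equation}\label{W}
\begin{aligned}
&W(t)\asymp e^{-t},&&|\Gamma(t)-1|+|\Gamma^{(i)}(t)|\leq C_ie^{\beta t}&&\hbox{for }t\leq0,\\
&W(t)\asymp(1+t)^{-1/m},\quad&&\Gamma(t)^2+|\Gamma^{(i)}(t)|\leq C_i(1+t)^{-2}\quad&&\hbox{for }t\geq0.
\end{aligned}
\end{equation}
A particle with density $W(t-\tau)$ thus grows at nearly full rate until about the time $\tau$, and then slows down. Given $\tau\in\C^\infty(\ov\Omega)$ and a constant $\tau_*$, we factor out the uniform dilation with rate $\Gamma(t-\tau_*)$. This leads to the problem
\begin{equation}\label{lim}
\partial_t\vp=X_{a^\tau(t)}(\vp),\qquad\vp_{-\infty}=id,\qquad a^\tau(t,\xi)\doteq\Gamma(t-\tau(\xi))-\Gamma(t-\tau_*).
\end{equation}
By (\ref{W}), every $\C^l$ norm of $a^\tau(t)$ is $O((1+t^2)^{-1})$. We shall choose $\tau$ highly oscillatory, so we first show that the boundary only feels the weak limit of the growth.

\begin{lemma}\label{weak}
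Let $a,a_1,a_2,\ldots$ be continuous, belong to $L^1(\R,\C^l(\ov\Omega))$ for all $l$, and vanish for $\xi$ outside a fixed compact set $K_0\subset\Omega$. Assume that $|a|,|a_n|\leq\bar a(t)$ with $\bar a\in L^1(\R)$. Set $j=\exp\int_{-\infty}^ta$ and $j_n=\exp\int_{-\infty}^ta_n$, and assume that
$$\partial_tj_n(t,\cdot)\ \stackrel{*}{\rightharpoonup}\ \partial_tj(t,\cdot)\quad\hbox{in }L^\infty(\Omega),\qquad\hbox{for every }t.$$
Suppose that the solution $\vp$ of (\ref{ode}) with $\vp_{-\infty}=id$ exists on $[-\infty,\infty]$. Then, for large $n$, so does the solution $\vp^n$ corresponding to $a_n$. Moreover $\vp^n_t\to\vp_t$ in $\C^{k,\alpha}(\Sigma)$, uniformly in $t$.
\end{lemma}

\pf {\bf 1.} The Jacobians $\det\nabla\vp^n=j_n$ and $\det\nabla\vp=j$ are uniformly bounded above and below. Define
$$y(t)\doteq\|\vp^n_t-\vp_t\|_{\C^0(\ov\Omega)}+\|\vp^n_t-\vp_t\|_{\C^{k,\alpha}(\Sigma)}.$$
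We work on an interval where $\vp^n$ exists and $y\leq y_0$, for a small constant $y_0$. Then $\vp^n(K_0)$ and $\vp(K_0)$ stay away from a fixed neighborhood of $\vp(\Sigma)$, which contains $\vp^n(\Sigma)$. Using a bounded extension operator, we find $\Psi^n\in\E^k$ with
$$\Psi^n=\vp^n\ \hbox{ on }\Sigma,\qquad\|\Psi^n-\vp\|_{\C^{k,\alpha}(\ov\Omega)}\leq Cy.$$
The embeddings $\Psi^n$ and $\vp^n$ have the same image.

Let ${\cal N}$ be the fundamental solution of the Laplacian, and set
$$q_n(x)=\int_\Omega{\cal N}\big(x-\vp^n(\xi)\big)\,\partial_tj_n(\xi)\,d\xi,\qquad\hbox{so that}\qquad\Delta q_n=a_n\circ(\vp^n)^{-1}.$$
The Eulerian velocity is $\bfv_n=\nabla q_n+z_n$. Here $z_n$ solves the incompressible Stokes system with traction $-(\nabla^2q_n)\bfn$, and its averages are fixed by (\ref{norm}). Define $q$ and $z$ in the same way from $\vp$ and $j$.

\step2 We have
$$|\nabla q_n-\nabla q|(x)\leq C\bar a\int_\Omega\big|\nabla{\cal N}(x-\vp^n)-\nabla{\cal N}(x-\vp)\big|+\Big|\int_\Omega\nabla{\cal N}(x-\vp)\,\partial_t(j_n-j)\Big|.$$
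Split the first integral according to whether $|x-\vp(\xi)|\leq2y$ or not. By the bounds on the Jacobians, it is at most $Cy|\log y|$.

The kernels $\nabla{\cal N}(x-\vp(\cdot))$ form a compact subset of $L^1(\Omega)$ when $x$ ranges in a compact set. Hence the second term is bounded by some $\delta_n(t)$, where $\delta_n(t)\to0$ and $\delta_n\leq C\bar a$. In particular $\|\delta_n\|_{L^1}\to0$.

Near the boundary all kernels are smooth. After enlarging $\delta_n$, we thus have there $\|q_n\|_{\C^{k+3}}\leq C\bar a$ and $\|q_n-q\|_{\C^{k+3}}\leq C\bar ay+\delta_n$. Moreover, $\nabla q_n$ and $\nabla q$ are log-Lipschitz with constant $C\bar a$.

Lemma~\ref{stokes}, applied with the parametrizations $\Psi^n$ and $\vp$, now gives
$$\|z_n\circ\Psi^n\|_{\C^{k,\alpha}}\leq C\bar a,\qquad\|z_n\circ\Psi^n-z\circ\vp\|_{\C^{k,\alpha}}\leq C\big(\bar a\,y|\log y|+\delta_n\big).$$
Also $|z_n\circ\vp^n-z_n\circ\Psi^n|\leq C\bar ay$, and this difference vanishes on $\Sigma$. Altogether,
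$$y(t)\leq C\int_{-\infty}^t\big(\bar a\,y|\log y|+\delta_n\big)\,dr.$$
By Osgood's lemma $\sup y\to0$ as $n\to\infty$. In particular, for large $n$ the threshold $y_0$ is never reached.

\step3 It remains to exclude a breakdown in the interior, for a fixed large $n$. The velocity $\bfv_n$ is log-Lipschitz with an integrable constant, so $(\vp^n)^{-1}$ is uniformly H\"older continuous. Then $\Delta q_n$ is H\"older continuous, and $\bfv_n$ is Lipschitz with an integrable constant. It follows that $\vp^n$ is uniformly bi-Lipschitz. In turn, $\Delta q_n$ is Lipschitz and $\|\bfv_n\|_{\C^{1,\alpha}}$ is integrable in time. Thus $\vp^n$ has a limit in $\E^1$ at the end of its interval of existence, which must therefore be all of $[-\infty,\infty]$. \done

\begin{lemma}\label{clock}
There exist $\tau\in\C^\infty(\ov\Omega)$ and $\tau_*\in\R$ such that the solution $\vp^\tau$ of (\ref{lim}) exists on $[-\infty,\infty]$ and follows the isotopy within $(k,\eta)$, with $s(t)=0$ for $t\leq0$ and $s(t)=1$ for large $t$.
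\end{lemma}

\pf {\bf 1.} Let $a$ be given by Lemma~\ref{sign}, extended by zero, and set $j(s,\xi)=\exp\int_0^sa$. Since $a\leq0$, the function $j(\cdot,\xi)$ decreases from $1$ to $j(1,\xi)>0$. We regard it as the survival function of a random lifetime.

Namely, for $\Lambda$ large we set $\tau_*=2\Lambda$ and define probability measures $\nu_\xi$ on $[0,2\Lambda]$ by
$$\int f\,d\nu_\xi\doteq j(1,\xi)f(2\Lambda)-\int_0^1\partial_sj(s,\xi)\,f(\Lambda s)\,ds.$$
For $\xi$ outside a compact subset of $\Omega$, the measure $\nu_\xi$ is the unit mass at $\tau_*$.

In (\ref{lim}), the Jacobian at a particle with clock $\tau$ is
$$J(t,\tau)=\frac{j_0(t-\tau)}{j_0(t-2\Lambda)},\qquad\hbox{where}\quad j_0(t)\doteq\frac{e^{-t}}{W(t)}.$$
By (\ref{W}), $j_0(-\infty)=1$, $j_0(\infty)=0$, and $j_0'=(\Gamma-1)j_0$ is integrable. We claim that
\begin{equation}\label{ai}
\sup_{\tau\in[0,\Lambda]}\big\|\partial_tJ(\cdot,\tau)-j_0'(\cdot-\tau)\big\|_{L^1(\R)}\to0\qquad\hbox{as }\Lambda\to\infty.
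\end{equation}
On $(-\infty,\frac32\Lambda]$ the factor $1/j_0(t-2\Lambda)$ tends to $1$ uniformly, and its derivative tends to $0$ in $L^1$. On $[\frac32\Lambda,\infty)$ the $L^1$ norm of $j_0'(\cdot-\tau)$ tends to zero, and (\ref{W}) gives $J\leq C\Lambda e^{-\Lambda/2}$. Hence
$$\int_{3\Lambda/2}^\infty|\partial_tJ|\,dt\leq C\Lambda e^{-\Lambda/2}\int_\R|\Gamma(t-\tau)-\Gamma(t-2\Lambda)|\,dt\leq C\Lambda^2e^{-\Lambda/2}\|\Gamma'\|_{L^1}.$$
This proves (\ref{ai}).

\step2 Define the averaged Jacobian and the averaged rate
$$j_\Lambda(t,\xi)\doteq\int J(t,\tau)\,d\nu_\xi(\tau)\geq j(1,\xi),\qquad a_\Lambda\doteq\partial_t\log j_\Lambda.$$
Note that $j_\Lambda(-\infty,\xi)=1$. The kernels $s\mapsto-\Lambda j_0'(\Lambda s)$ form an approximate identity. By (\ref{ai}), the $s$-derivative of $j_\Lambda(\Lambda s,\cdot)$ therefore converges to $\partial_sj$ in $L^1(\R,\C^k)$. Consequently
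$$\Lambda\,a_\Lambda(\Lambda s,\cdot)\to a(s,\cdot)\qquad\hbox{in }L^1(\R,\C^k(\ov\Omega)).$$
By continuous dependence in $\E^k$, we can fix $\Lambda$ so that the solution of (\ref{ode}) with rate $a_\Lambda$ exists on $[-\infty,\infty]$ and follows the isotopy within $(k,\eta)$. The time change is $s(t)=\min\{1,\max\{0,t/\Lambda\}\}$.

\step3 Choose smooth functions $\tau_n:\ov\Omega\to[0,2\Lambda]$, equal to $\tau_*$ outside a fixed compact subset of $\Omega$, such that
$$f(\tau_n)\ \stackrel{*}{\rightharpoonup}\ \int f\,d\nu_\xi\qquad\hbox{for every continuous }f.$$
To do this, on each cube of a fine grid take a simple function whose values are distributed approximately according to $\nu_\xi$, with $\xi$ the center of the cube. Then smooth it by changing it on a set of small measure.

The rates $a^{\tau_n}$ and $a_\Lambda$ vanish outside a common compact set, and are bounded by $C(1+t^2)^{-1}$. Moreover $\partial_tJ(t,\tau_n)\stackrel{*}{\rightharpoonup}\partial_tj_\Lambda(t,\cdot)$ for every $t$. By Lemma~\ref{weak} we can take $\tau=\tau_n$, with $n$ large. \done

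\section{The limit of large densities}\label{s7}

We now return to the full system. Let $\tau$ and $\tau_*$ be as in Lemma~\ref{clock}. For large $t_0$ we choose
\begin{equation}\label{w0}
w_0(\xi)\doteq W\big(-t_0-\tau(\xi)\big)\approx e^{t_0+\tau(\xi)},
\end{equation}
and shift time so that the evolution starts at $t=-t_0$. Set
$$\bar w(t)\doteq W(t-\tau_*),\qquad\ve(t)\doteq\Big(\frac{\bar w(t)}{\bar w(-t_0)}\Big)^{1/d}\in(0,1].$$
We seek the position of the particle $\xi$ in the form $\ve(t)^{-1}\vp_t(\xi)$, and the density at that particle in the form $\bar w(t)\rho_t(\xi)$. The concentration of morphogen there is $\bar w\,R_\ve(\vp)\rho$, and the dilation by $\ve^{-1}$ has volumetric rate $g(\bar w)$. Hence (M-E-H-G) is satisfied provided that
\begin{equation}\label{full}
\partial_t\vp=X_a(\vp),\qquad\partial_t\rho=-a\rho,\qquad a=g\big(\bar w\,R_\ve(\vp)\rho\big)-g(\bar w).
\end{equation}
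By Lemmas~\ref{stokes} and \ref{res}, this is a smooth ordinary differential equation on an open subset of
$$\X\doteq\C^{1,1/4}(\ov\Omega,\R^d)\times\C^{1/2}(\ov\Omega).$$
Set $\rho^\tau_t\doteq W(t-\tau)/\bar w(t)$. The pair $(\vp^\tau,\rho^\tau)$ solves (\ref{full}) with $R_\ve$ replaced by the identity. It is a continuous path on $[-\infty,\infty]$ in every $\C^l$ norm, and $\rho^\tau_\infty=1$. The initial condition (\ref{w0}) becomes
\begin{equation}\label{ic}
(\vp,\rho)=(id,\rho^\tau_{-t_0})\qquad\hbox{at }t=-t_0.
\end{equation}
We begin with the stability of a uniform dilation for large times. The difficulty is that oscillations of $\rho$ below the scale $\ve(t)$ are not damped.

\begin{lemma}\label{stab}
Let $\vp_*\in\E^\infty$. There are $T_0>0$ and an open ball ${\cal V}\subset\X$ centered at $(\vp_*,1)$ with the following property. For all $T\geq T_0$ and $t_0\geq0$, every datum in ${\cal V}$ at time $T$ yields a solution of (\ref{full}) on $[T,\infty)$, and $\vp_t$ converges in $\C^{1,\alpha}$ as $t\to\infty$. The map from the datum to $\vp\in L^\infty([T,\infty),\C^{1,\alpha})$ is smooth, and its derivatives of each order are bounded independently of $T$ and $t_0$.
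\end{lemma}

\pf {\bf 1.} Use the time $\sigma=\log(\bar w(T)/\bar w(t))\in[0,\infty)$, for which $d\sigma=g(\bar w)\,dt$ and $\ve\leq e^{-\sigma/d}$. With $\vartheta=\rho-1$, the system becomes
\begin{equation}\label{sys2}
\vp'=X_H(\vp),\qquad\vartheta'=-(1+\vartheta)H,\qquad H=f\big(\bar w,R_\ve(\vp)\vartheta\big),
\end{equation}
where
$$f(\bar w,z)=(1+z)^m\,\frac{g_1(\bar w(1+z))}{g_1(\bar w)}-1.$$
The function $f$ is smooth near $(0,0)$, with $f(\bar w,0)=0$ and $\partial_zf(\bar w,0)=m+O(\bar w)$.

Let $\gamma=1/(8d)$. Let $\B$ be the Banach space of continuous maps $\vartheta:[0,\infty)\to\C^{1/2}$ with finite norm
$$\|\vartheta\|_\B\doteq\sup_{\sigma\geq0}\Big(e^{-\gamma\sigma}\|\vartheta(\sigma)\|_{\C^{1/2}}+e^{\gamma\sigma}\|\vartheta(\sigma)\|_{\C^{1/4}}\Big).$$

\step2 Write $R_*=R_{\ve(\sigma)}(\vp_*)$. We claim that the solution of the linear equation $\vartheta'+mR_*\vartheta=F$ satisfies
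\begin{equation}\label{lin}
\|\vartheta\|_\B\leq C\big(\|\vartheta(0)\|_{\C^{1/2}}+\|F\|_\B\big).
\end{equation}
Let $A=I-\Delta$, with Neumann conditions, acting on the continuous functions on the closure of $\vp_*(\Omega)$. This operator is densely defined, invertible and sectorial of angle less than $\pi/2$. The real interpolation space $(\C^0,D(A))_{1/4,\infty}$ is $\C^{1/2}$; see \cite[Chapter 3]{Lu}. For such an operator, Dore's theorem \cite{Do} states that every bounded holomorphic function $P$ on $\{\operatorname{Re}z>0\}$ defines an operator $P(A)$ on the real interpolation spaces, with norm at most $C\sup|P|$.

The operators $R_*=(1-\ve^2+\ve^2A)^{-1}$ commute with each other. The propagator of $\vartheta'=-mR_*\vartheta$ from $\sigma_1$ to $\sigma_2\geq\sigma_1$ is therefore $P(A)$, with
$$P(z)=\exp\Big(-m\int_{\sigma_1}^{\sigma_2}\frac{d\sigma}{1-\ve^2+\ve^2z}\Big),\qquad|P(z)|\leq1\quad\hbox{for }\operatorname{Re}z>0.$$
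So the propagator is uniformly bounded on $\C^{1/2}$, and Duhamel's formula gives the $\C^{1/2}$ part of (\ref{lin}).

For the other part, write $\vartheta'+m\vartheta=F+m(\vartheta-R_*\vartheta)$. By (\ref{Rest}),
$$\|\vartheta-R_*\vartheta\|_{\C^{1/4}}\leq Ce^{-2\gamma\sigma}\|\vartheta\|_{\C^{1/2}}.$$
Hence the right hand side of the equation is $O(e^{-\gamma\sigma})$ in $\C^{1/4}$. Since $m>\gamma$, (\ref{lin}) follows.

\step3 We solve (\ref{sys2}) for $(\vp,\vartheta)\in\C_b([0,\infty),\C^{1,\alpha})\times\B$, writing it as
$$\vp(\sigma)=\vp(0)+\int_0^\sigma X_H(\vp),\qquad\vartheta'+mR_*\vartheta=F(\vp,\vartheta)\doteq mR_*\vartheta-(1+\vartheta)H.$$
For a smooth function $c$ and bounded $z$, one has
$$\|c(z)z_1\|_{\C^\mu}\leq C\big(\|z_1\|_{\C^\mu}+\|z\|_{\C^\mu}\|z_1\|_{\C^0}\big).$$
Thus $\B$ is an algebra, and multiplication by $c(z)$ is bounded on $\B$ for $z$ in a small ball of $\B$. By Taylor's formula and Lemma~\ref{res}, both $H$ and $F$ are smooth maps into $\B$ near $(\vp_*,0)$, with derivatives bounded independently of $T$ and $t_0$. The integral of $X_H(\vp)$ is a smooth map as well, since elements of $\B$ decay exponentially in $\C^{1/4}$.

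The pair $(\vp_*,0)$ is a solution. At this point the derivatives of $H$ and $F$ with respect to $\vp$ vanish. The derivative of $F$ with respect to $\vartheta$ has norm $O(\bar w(T))$. By (\ref{lin}), for large $T$ the linearized system is triangular and has a uniformly bounded inverse. The implicit function theorem now gives the solution and the bounds on its derivatives. The convergence of $\vp$ follows from the decay of $H$. \done

\begin{lemma}\label{sing}
For large $t_0$, the solution of (\ref{full})--(\ref{ic}) exists on $[-t_0,\infty)$. The restriction $\vp_t|_\Sigma$ is smooth, and converges in $\C^\infty(\Sigma)$ as $t\to\infty$. Moreover,
$$\lim_{t_0\to\infty}\ \sup_{t\geq-t_0}\|\vp_t-\vp^\tau_t\|_{\C^k(\Sigma)}=0.$$
\end{lemma}

\pf {\bf 1.} Fix $T$, and consider a small neighborhood in $\X$ of the compact set $\{(\vp^\tau_t,\rho^\tau_t);\ t\in[-\infty,\infty]\}$. On this neighborhood $\rho$, and hence $R_\ve(\vp)\rho$, takes values in a fixed compact interval of $(0,\infty)$. By (\ref{sat}) and (\ref{W}), on this interval the function $U\mapsto g(\bar wU)-g(\bar w)$ and each of its derivatives are $O(e^{\beta t})$, for $t\leq T$.

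By Lemmas~\ref{stokes} and \ref{res}, the vector field in (\ref{full}) and each of its derivatives in $\X$ are then $O(e^{\beta t})$ for $-t_0\leq t\leq T$, uniformly in $t_0$. Furthermore, (\ref{Rest}) with $\mu=3/4$ gives $\|R_\ve(\vp^\tau)\rho^\tau-\rho^\tau\|_{\C^{1/2}}\leq C\ve^{1/4}$. As long as it is small, the distance $y(t)$ in $\X$ between $(\vp_t,\rho_t)$ and $(\vp^\tau_t,\rho^\tau_t)$ thus satisfies
$$y(t)\leq\|\vp^\tau_{-t_0}-id\|_{\C^{1,\alpha}}+C\int_{-t_0}^te^{\beta r}\big(y(r)+\ve(r)^{1/4}\big)\,dr.$$
For each fixed $r$ we have $\ve(r)\to0$ as $t_0\to\infty$. By dominated convergence and Gronwall's lemma, the solution exists up to time $T$ for large $t_0$, and $\sup_{t\leq T}y(t)\to0$.

\step2 Apply Lemma~\ref{stab} with $\vp_*=\vp^\tau_\infty$. Fix $T\geq T_0$ such that $(\vp^\tau_t,\rho^\tau_t)\in{\cal V}$ for all $t\geq T$. By Step 1, the solution is global for large $t_0$. For any fixed $T'\geq T$ and large $t_0$, the same lemma gives
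$$\sup_{t\geq T'}\|\vp_t-\vp_*\|_{\C^{1,\alpha}}\leq C\big\|(\vp_{T'},\rho_{T'})-(\vp_*,1)\big\|_\X.$$
Let first $t_0\to\infty$, using Step 1 up to time $T'$, and then $T'\to\infty$. We obtain
\begin{equation}\label{low}
\lim_{t_0\to\infty}\ \sup_{t\geq-t_0}\|\vp_t-\vp^\tau_t\|_{\C^{1,\alpha}(\ov\Omega)}=0.
\end{equation}

\step3 Higher regularity of the boundary follows from invariance under reparametrization, as in \cite{EM}. Consider the map sending the datum at time $-t_0$ to $\vp_t\in\C^{1,\alpha}$. Near (\ref{ic}) it is smooth, and its derivatives of each order are bounded uniformly in $t$ and $t_0$. Indeed, on $[-t_0,T]$ this follows from the variational equations and the integrable bounds of Step 1. On $[T,\infty)$ it follows from Lemma~\ref{stab}.

Take finitely many smooth vector fields on $\ov\Omega$ that are tangent to $\Sigma$ and span its tangent spaces. Let $\zeta_z$ be the composition of their flows, with times $z=(z_1,\ldots,z_N)$. The datum $(\zeta_z,\rho^\tau_{-t_0}\circ\zeta_z)$ depends smoothly on $z$, with derivatives bounded uniformly in $t_0$. By uniqueness, the corresponding solution is $(\vp_t\circ\zeta_z,\rho_t\circ\zeta_z)$.

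Hence, for $\xi\in\Sigma$, the map $z\mapsto\vp_t(\zeta_z(\xi))$ is smooth near $z=0$, with uniformly bounded derivatives. Since $z\mapsto\zeta_z(\xi)$ is a submersion into $\Sigma$, we conclude that $\vp_t|_\Sigma$ is bounded in every $\C^l(\Sigma)$, uniformly in $t$ and $t_0$. Interpolating these bounds with (\ref{low}), and with the convergence in Lemma~\ref{stab}, completes the proof. \done

\section{Global solutions with prescribed shapes}\label{s8}

\begin{theorem}\label{main}
Let $d\geq2$ and let $g$ satisfy {\rm(A)}. Let $\Omega_0\subset\R^d$ be a bounded, connected, smooth domain, simply connected if $d=2$. Let $\{D_s\}_{s\in[0,1]}$ be any isotopy of $\Omega_0$, and let $k\geq2$ and $\eta>0$. Then there exists a strictly positive $w_0\in\C^\infty(\ov\Omega_0)$ for which the following holds.
\begin{itemize}
\item[(i)] The problem {\rm(M-E-H-G)} has a solution defined for all $t\geq0$, and every $\Omega(t)$ has smooth boundary.
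\item[(ii)] There are similarities $S_t$ and a continuous nondecreasing function $s(t)$, with $s(0)=0$ and $s(t)=1$ for large $t$, such that
$$S_t\,\Omega(t)=D_{s(t)}^{h_t},\qquad\sup_{t\geq0}\|h_t\|_{\C^k(\partial D_{s(t)})}<\eta.$$
\item[(iii)] As $t\to\infty$, the functions $h_t$ converge in $\C^\infty(\partial D_1)$.
\end{itemize}
\end{theorem}

\pf We may assume that $\eta$ is small. Choose $\tau$ and $\tau_*$ by Lemma~\ref{clock}, and define $w_0$ by (\ref{w0}). For large $t_0$, Lemma~\ref{sing} provides a global solution of (\ref{full})--(\ref{ic}). For $t\geq-t_0$ set
$$\Omega(t+t_0)=\ve(t)^{-1}\vp_t(\Omega),\qquad w\big(t+t_0,\ \ve(t)^{-1}\vp_t(\xi)\big)=\bar w(t)\rho_t(\xi),$$
and let $\bfv$ be the Eulerian velocity of this motion. As explained in Section~\ref{s7}, the equations (M-E-H-G) hold.

The boundaries are smooth and $w$ is H\"older continuous. By the Schauder estimates, $u$ and $\bfv$ are of class $\C^{2,\alpha}$ in space. Since (\ref{full}) is a smooth differential equation in $\X$, the velocity is locally Lipschitz in $(t,x)$. This proves (i).

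The path $\vp^\tau$ follows the isotopy within $(k,\eta)$ on the compact interval $[-\infty,\infty]$. By Lemma~\ref{sing} and the openness noted after Definition~\ref{follow}, the same holds for $\vp$ on $[-t_0,\infty)$, when $t_0$ is large. Absorbing the factor $\ve(t)$ into the similarities gives (ii). The similarities used for $\vp^\tau$ can be taken constant for large $t$, as in the proof of Lemma~\ref{clock}. Hence (iii) follows from the convergence of $\vp_t|_\Sigma$. \done

\begin{remark}
(i) The theorem controls the shape of the tissue, not its size. In our construction the tissue expands by a very large factor before its shape begins to change, and we give no estimate for $w_0$ in terms of $\eta$.

(ii) Saturation is what turns the density into a clock. If $g$ is linear, multiplying $w_0$ by a constant only rescales time, and the argument does not apply. We do not know whether the theorem holds in that case, nor whether the limit shape can be prescribed exactly.
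\end{remark}

\section{Examples}\label{s9}

\noindent{\bf Example 1.} Let $\Omega_0$ be the unit ball. Let $D=\Psi(\Omega_0)$, where $\Psi$ is any smooth embedding of the closed ball. Composing $\Psi$ with a reflection of the ball if necessary, we may assume that it preserves orientation. The maps
$$x\mapsto s\Psi(0)+\frac{\Psi(sx)-\Psi(0)}{s},\qquad0\leq s\leq1,$$
join $\Psi$ to the linear map $\nabla\Psi(0)$, which can in turn be joined to the identity. Hence $D$ is the endpoint of an isotopy. By Theorem~\ref{main}, the limit shapes of global solutions starting from a ball are dense, in every $\C^k$ topology, among all smooth domains diffeomorphic to the closed ball.

\medskip
\noindent{\bf Example 2.} Let $D=\{r_1<|x|<r_2\}$ and $V(x)=x/|x|^d$. This field is harmonic and divergence-free, and $e(V)\bfn=(1-d)|x|^{-d}\,\bfn$ on $\partial D$. Testing (\ref{S}) with $V$ and integrating by parts, we obtain
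$$r_1^{-d}\int_{|x|=r_1}\Big\la\bfv,\frac x{|x|}\Big\ra~=~r_2^{-d}\int_{|x|=r_2}\Big\la\bfv,\frac x{|x|}\Big\ra\qquad\hbox{for all }\bfv\in\SS(D).$$
The mean radial velocities of the two spheres are thus proportional to their radii, whatever the growth rate. In particular, a tissue that remains a concentric shell can never change the ratio $r_2/r_1$.

For $d\geq3$, Theorem~\ref{main} nevertheless yields solutions that stay arbitrarily close to concentric shells, while this ratio follows any prescribed smooth history. Here the commutators of Section~\ref{s4} are essential.

\end{document}
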